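\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Cutoff for anisotropic walks]{Cutoff for anisotropic random walks on Ramanujan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\IE}[1]{\mathop{\mathbb E}\bigl[#1\bigr]}
\newcommand{\IF}{\mathbb F}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
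\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\begin{document}
\begin{abstract}
Peres conjectured that every family of transitive expanders of bounded
degree exhibits cutoff. On Ramanujan complexes, cutoff is known for walks
that have the full symmetry of the covering building. We show that this
symmetry can be dropped for the Ramanujan quotients of a simply transitive
lattice in $\PGL_d$, $d\geq5$. Cutoff at the entropic time holds for an
open set of step distributions, and for the simple random walk with respect
to an arbitrary generating set that fills most of a large ball. The
Ramanujan property is assumed only of the Hecke operators. The main step
is an exact identity between entropy and volume, which we prove by viewing
the walk as a directed polymer in weak disorder.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field with ring of integers $\cO$,
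maximal ideal $\fp$, and residue field of order $q$. We fix $d\geq3$ and put
$r:=d-1$, $G:=\PGL_d(F)$, and $K:=\PGL_d(\cO)$. The vertex set of the
Bruhat--Tits building is $G/K$, with base point $o$. We fix a subgroup
$\Gamma\le G$ that acts simply transitively on $G/K$, and identify
$\gamma\in\Gamma$ with the vertex $\gamma o$. Cartwright and Steger
(\cite{cs}) constructed such a lattice for every $d$ when $F=\IF_q(\!(y)\!)$.

For $b\in\IZ^r$, let $a_b\in G$ be the diagonal matrix whose entries are
powers of a fixed uniformizer and satisfy
$|(a_b)_{i,i}/(a_b)_{i+1,i+1}|=q^{b_i}$. We order $\IZ^r$ coordinatewise,
denote its standard basis by $e_1,\ldots,e_r$, and put $\one:=(1,\ldots,1)$.
For $b\in\IN^r$, where $0\in\IN$, we write $|b|:=\sum_i b_i$. Every $g\in G$
lies in $Ka_bK$ for a unique $b=\kappa(g)\in\IN^r$. The \emph{spheres} and
\emph{balls} of $\Gamma$ are
\begin{equation}
S_b:=\{\gamma\in\Gamma:\kappa(\gamma)=b\}\quad\mbox{and}\quad
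\cB_R:=\{\gamma\in\Gamma:\kappa(\gamma)\le R\one\}.
\end{equation}
The neighbors of $o$ form the generating set
$\Sigma:=S_{e_1}\cup\cdots\cup S_{e_r}$. A measure on $\Gamma$ is
\emph{isotropic} if it is constant on each sphere, or equivalently if its
random walk on $G/K$ is $G$-invariant. We write $m_b$ for the uniform
probability measure on $S_b$.

Let $Y=\Lambda\backslash\Gamma$, where $\Lambda$ is a subgroup of finite index.
A finitely supported measure $\mu$ on $\Gamma$ defines an operator on
$\ell_2Y$ by $P_\mu1_x:=\sum_\gamma\mu(\gamma)1_{x\gamma}$. A function on $Y$
is \emph{trivial} if its lift to $\Gamma$ depends only on the valuation of
the determinant modulo $d$. We call $Y$ a \emph{Ramanujan quotient} if, for
every $b$, the norm of $P_{m_b}$ on the orthogonal complement of the trivial
functions is at most the norm of $m_b$ on $\ell_2\Gamma$. This holds when
$Y$ is the vertex set of a Ramanujan complex. By Lubotzky, Samuels, and Vishne
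(\cite{lsv}, relying on \cite{lafforgue,br}), the groups $\PGL_d(\IF_{q^n})$,
for $n$ large, are Ramanujan congruence quotients of the
Cartwright--Steger lattice.

For a probability measure $\mu$ and a starting point $x\in Y$, put
\begin{equation}
\Delta(t):=\|P_\mu^t1_x-\pi\|_{\tv}\quad\mbox{and}\quad
T^{\mix}_Y(\alpha):=\min\{t\in\IN:\Delta(t)<\alpha\},
\end{equation}
where $\pi$ is the uniform distribution on $Y$. Let $\mu^t$ be the $t$-th
convolution power, $H$ the Shannon entropy, and $h(\mu):=\lim_tH(\mu^t)/t$.
Most of $\mu^t$ is carried by $e^{h(\mu)t+o(t)}$ elements, so the walk on $Y$
needs time at least $(1-o(1))\log|Y|/h(\mu)$ to mix. We say that $\mu$ has
\emph{entropic cutoff} if
\begin{equation}
\lim_{|Y|\to\infty}\frac{T^{\mix}_Y(\alpha)}{\log|Y|}=\frac{1}{h(\mu)}
\end{equation}
for every $\alpha\in(0,1)$, every sequence of Ramanujan quotients, and every
choice of starting points. Here is our result.

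\begin{thm}\label{main}
Assume that $d\geq5$.
\begin{enumerate}
\item[(a)] Let $m$ be an isotropic probability measure with
$\Sigma\subset\supp m\subset E$, where $E\subset\Gamma$ is finite. There is
$\ve>0$ such that every probability measure $\mu$ on $E$ with
$\|\mu-m\|_1<\ve$ has entropic cutoff.
\item[(b)] There are $c>0$ and $R_0$ such that, for every integer $R\geq R_0$
and every $S\subset\cB_R$ with $|S|\geq(1-cR^{-d})|\cB_R|$, the uniform
measure on $S$ has entropic cutoff.
\end{enumerate}
\end{thm}

In (b), exponentially many elements of $\cB_R$ may be removed, in any manner.
Taking $S$ symmetric and without the identity, one obtains simple Cayley
graphs of $\PGL_d(\IF_{q^n})$, $n\to\infty$, which are transitive expanders of
fixed degree and exhibit cutoff.

Peres conjectured in 2004 that all transitive expanders of bounded degree
exhibit cutoff. Theorem~\ref{main} is a partial result, and we do not settle
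the conjecture. Lubetzky and Peres (\cite{lp}) proved it for Ramanujan
graphs. Ozawa (\cite{ozawa}) gave an entropic proof of their theorem and an
entropic characterization of cutoff on expanders, see also \cite{salez}.
For cutoff under other expansion hypotheses, see \cite{gk,altschuler}.
The closest earlier result is that of Chapman and Parzanchevski (\cite{cp}),
who treat the uniform measure on $\Sigma$, building on \cite{llp}; see also
\cite{dep}. These works on complexes concern $G$-invariant walks, whose
spectra are controlled by the Ramanujan property. Bordenave and Lacoin
(\cite{bl}) treat anisotropic walks, but assume optimal spectral bounds for
anisotropic operators, which the Ramanujan property does not supply. To our
knowledge, cutoff along a whole family of congruence quotients was not known
for any open set of step distributions.

We follow \cite{ozawa} in reducing the problem to the growth of entropy, with
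the spectral gap taking care of the last $o(\log|Y|)$ steps. The new
ingredient concerns the infinite group $\Gamma$. A perturbation of an
isotropic walk might be expected to lose a little entropy at each step,
relative to the size of the sphere it reaches. We show that the total loss
after $t$ steps is only $O(\log t)$ when $r\geq4$. The mechanism is the weak
disorder phase of directed polymers with at least three transversal
dimensions, discovered by Imbrie and Spencer (\cite{is}) and Bolthausen
(\cite{bolthausen}). Their environments are independent, whereas ours is the
space $\Gamma\backslash G$. The substitute for independence is developed in
Section~\ref{sec:fa}.

\section{Entropy}
For $b\in\IZ^r$ and $g\in G$, put
\begin{equation}
\delta(b):=q^{\sum_i i(d-i)b_i}\quad\mbox{and}\quad v(g):=\delta(\kappa(g)).
\end{equation}
With the maximum norm on matrices, one has
$q^{|\kappa(g)|}=\|g\|\|g^{-1}\|$ and
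$v(g)=\|\bigwedge^{d(d-1)/2}\mathrm{Ad}(g)\|$. Hence $|\kappa|$ is subadditive
and $v$ is submultiplicative. Macdonald's formulas (\cite{macdonald}) give
\begin{equation}\label{eq:sphere}
\delta(b)\le|S_b|\le C\delta(b),
\end{equation}
and bound the norm of $m_b$ on $\ell_2\Gamma$ by
$C(1+|b|)^{d^2}\delta(b)^{-1/2}$. The trivial functions on $Y$ are those
constant on the parts of a partition into at most $d$ equal parts. Thus every
Ramanujan quotient satisfies
\begin{equation}\label{eq:ram}
\|P_{m_b}1_x\|_2\le(d/|Y|)^{1/2}+C(1+|b|)^{d^2}\delta(b)^{-1/2}.
\end{equation}

Let $\mu$ be a finitely supported probability measure on $\Gamma$, and let
$(X^t)_t$ be its random walk on $\Gamma$ started at the identity. We call
$\mu$ \emph{flat} if
\begin{equation}
Q(t):=\sum_\gamma\mu^t(\gamma)^2v(\gamma)=\IE{\mu^t(X^t)v(X^t)}
\end{equation}
grows at most polynomially. By convexity and the submultiplicativity of $v$,
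one has $Q(t+1)\le Q(t)\max_{\supp\mu}v$. So $\mu$ is flat as soon as one of
its convolution powers is.

\begin{thm}\label{criterion}
Assume that $\mu$ is flat and that $(\supp\mu)^{-1}\supp\mu$ generates
$\Gamma$. Then
\begin{equation}\label{eq:hv}
\lim_t\frac1t\log v(X^t)=h(\mu)>0\quad\mbox{almost surely}.
\end{equation}
There is $C=C(\mu)$ such that, for every Ramanujan quotient $Y$, every
starting point, and every $t\geq2$,
\begin{align}
\Delta(t)&\geq\IP\bigl(v(X^t)\le t^{-d}|Y|\bigr)-C/t,\label{eq:lower}\\
\Delta(t+\lceil C\log t\rceil)&\le\IP\bigl(v(X^t)<|Y|\bigr)+C/t.\label{eq:upper}
\end{align}
In particular, $\mu$ has entropic cutoff.
\end{thm}
\begin{proof}
Since $|\kappa(X^t)|=O(t)$, the variable $\kappa(X^t)$ takes $O(t^r)$ values.
Hence $H(\mu^t)\le\IE{\log v(X^t)}+O(\log t)$ by (\ref{eq:sphere}). Jensen's
inequality gives $\IE{\log v(X^t)}-H(\mu^t)\le\log Q(t)$. The limit in
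(\ref{eq:hv}) now follows from Kingman's theorem. The lattice $\Gamma$ has
property~(T) (see \cite{bhv}). By the generation hypothesis, there is
$\rho<1$ such that $\mu$ has norm at most $\rho$ in every unitary
representation without invariant vectors. In particular,
$H(\mu^t)\geq-\log\|\mu^t\|_2^2\geq-2t\log\rho$, and $h(\mu)>0$.

The set $\{\gamma\in\supp\mu^t:v(\gamma)\le t^{-d}|Y|\}$ has $O(|Y|/t)$
elements. This proves (\ref{eq:lower}). Next, let $\sigma$ be the restriction
of $\mu^t$ to the set where $v\geq|Y|$ and $\mu^tv\le tQ(t)$. By Markov's
inequality,
\begin{equation}
1-\sigma(\Gamma)\le\IP\bigl(v(X^t)<|Y|\bigr)+1/t.
\end{equation}
Moreover $\sigma\le CtQ(t)\sum_bm_b$, where the sum is over $O(t^r)$ indices
with $|b|=O(t)$ and $\delta(b)\geq|Y|$. So (\ref{eq:ram}) gives
$\|P_\sigma1_x\|_2\le t^{C'}|Y|^{-1/2}$ for some $C'$, and therefore
\begin{equation}
\|P_\mu^nP_\sigma1_x-\sigma(\Gamma)\pi\|_1
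\le|Y|^{1/2}\rho^n\|P_\sigma1_x\|_2\le\rho^nt^{C'}.
\end{equation}
This is at most $1/t$ for $n=\lceil C\log t\rceil$ and $C$ large, which proves
(\ref{eq:upper}). To get entropic cutoff, apply
(\ref{eq:hv})--(\ref{eq:upper}) at times $t\sim(1\pm\ve)\log|Y|/h(\mu)$.
\end{proof}

\section{Functional analysis}\label{sec:fa}
Let $\Omega:=\Gamma\backslash G$, with its invariant probability measure.
The group $K$ acts simply transitively on $\Omega$. We let $G$ act on
$L^2(\Omega)$ by $(gf)(x)=f(xg)$, write $U_b$ for the action of $a_b$, and
write $\|f\|$ for the $L^2$-norm.

Let $B\le G$ be the upper triangular subgroup, $N$ its unipotent radical,
and $N^-$ the transpose of $N$. We write $N^-(\fp)$ for the subgroup of $N^-$
with off-diagonal entries in $\fp$. The Iwahori subgroup is
\begin{equation}
I=N^-(\fp)B(\cO)=B(\cO)N^-(\fp).
\end{equation}
For $n\geq1$, let $K(n)$ be the kernel of reduction modulo $\fp^n$ in $K$.
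For $1\le i\le r$ and $n\in\IZ$, let $V_{i,n}$ be the group of elementary
matrices whose $(i+1,i)$-entry is in $\fp^n$, and let $E_{i,n}$ be the
orthogonal projection onto the $V_{i,n}$-invariant functions. These
projections increase with $n$, and
\begin{equation}\label{eq:cov}
U_bE_{i,n}U_b^{-1}=E_{i,n+b_i}.
\end{equation}
Let $\cH\subset L^2(\Omega)$ be the space of $B(\cO)$-invariant functions. It
is preserved by $U_b$ for $b\in\IN^r$. For such $b$, the open subgroup
\begin{equation}
J_b:=K\cap a_bIa_b^{-1}
\end{equation}
contains $B(\cO)$, $K(|b|+1)$, and $a_bN^-(\fp)a_b^{-1}$, hence also
$V_{i,b_i+1}$. One may think of a $J_b$-invariant function as depending on
the past of $b$, and of a function in $U_b\cH$ as depending on its future.

\begin{lem}\label{mixing}
There are constants $C_0$ and $L\geq1$, depending only on $d$ and $q$, with the
following properties.
\begin{enumerate}
\item[(i)] If $b\in\IN^r$, $u$ is $J_b$-invariant, and $f\in\cH$, then
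$\|u\cdot U_bf\|\le C_0\|u\|\|f\|$.
\item[(ii)] If $b\geq L\one$ and $f\in\cH$ has mean zero, then
$\sum_i\|E_{i,1}U_bf\|\le\frac18\|f\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) One has $\|u\cdot U_bf\|^2=\int|U_{-b}u|^2|f|^2$, and $U_{-b}u$ is
$N^-(\fp)$-invariant. So we may replace $|f|^2$ by its average over
$N^-(\fp)$. As $f\in\cH$, this is its average over $I$. The latter is at most
$[K:I]$ times its average over $K$, which is the constant $\|f\|^2$.

(ii) We use a quantitative form of Kazhdan's argument for
$\SL_2(F)\ltimes F^2$. The projection of $f$ onto the $\PSL_d(F)$-invariant
functions is invariant under $\PSL_d(F)B(\cO)\supset K$. It is thus constant,
and hence zero. We work in the orthogonal complement of these functions.

Consider the copy of $\SL_2(F)$ in the rows and columns $i,i+1$. For
$j\notin\{i,i+1\}$, it normalizes the copy of $F^2$ given by the entries
$(i,j)$ and $(i+1,j)$. By the Howe--Moore theorem (\cite{hm}), this $F^2$ has
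no nonzero invariant vector. Its spectral measure therefore descends to an
$\SL_2(F)$-equivariant projection-valued measure on the projective line.
Choose the coordinate $\zeta$ on this line so that an upper (resp.\ lower)
elementary matrix with entry $x$ translates $\zeta$ (resp.\ $1/\zeta$) by
$\pm x$.

For $n\geq0$, let $p$ be the spectral projection of the disc
$\{|\zeta|\le q^{-n}\}$, and put $f':=E_{i,-2n}f$. The disc has $q^n$ disjoint
translates under $B(\cO)\cap\SL_2(F)$, and its complement has $q^n$ disjoint
translates under $V_{i,-2n}$. Hence $\|pf\|^2\le q^{-n}\|f\|^2$ and
$\|(1-p)f'\|^2\le q^{-n}\|f'\|^2$. It follows that
\begin{equation}
\|f'\|^2=\ip{pf,f'}+\ip{f,(1-p)f'}\le2q^{-n/2}\|f\|\|f'\|.
\end{equation}
Since $\|E_{i,1}U_bf\|=\|E_{i,1-b_i}f\|$, any large integer $L$ will do.
\end{proof}

The next lemma supplies martingale differences indexed by $r$ parameters. The
projections $E_{i,n}$ and $E_{i+1,n'}$ need not commute, so we use
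intersections of ranges in place of products.

\begin{lem}\label{proj}
There are mutually orthogonal projections $D_c$ on $\cH$, indexed by
$c\in\{2,3,\ldots\}^r$, such that the following hold with $\Pi:=\sum_cD_c$.
\begin{enumerate}
\item[(i)] $\|(1-\Pi)f\|\le\sum_i\|E_{i,1}f\|$ for $f\in\cH$.
\item[(ii)] If $f$ is $K(n)$-invariant, then so is $D_cf$, and $D_cf=0$
unless $c\le n\one$. In particular, $\Pi1=0$.
\item[(iii)] If $f\in\ran D_c$, $b\in\IN^r$, and $u$ is $J_b$-invariant, then
$u\cdot U_bf\in\ran D_{b+c}$.
\end{enumerate}
\end{lem}
\begin{proof}
We work on $L^2(\Omega)$ and write $p\wedge p'$ for the projection onto
$\ran p\cap\ran p'$. Put $D_\emptyset:=1$. For $c'=(c_1,\ldots,c_{i-1})$ and
$c_i\geq2$, define
\begin{equation}
D_{(c',c_i)}:=D_{c'}\wedge E_{i,c_i}-D_{c'}\wedge E_{i,c_i-1}.
\end{equation}
The projections indexed by tuples of a given length are mutually orthogonal.
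Each $D_c$ belongs to the von Neumann algebra generated by the $E_{j,n}$ with
$n\geq c_j-1$. For $n\geq1$, the set $V_{j,n}B(\cO)$ is a compact group, so
$E_{j,n}$ commutes with the projection onto $\cH$. It also commutes with
averaging over any normal subgroup $K(n')$ of $K$. The same is then true
of $D_c$.

If $f$ is $K(n)$-invariant, then so is $D_{c'}f$, and hence
$(D_{c'}\wedge E_{i,n'})f=D_{c'}f$ for $n'\geq n$. This proves (ii). Since
locally constant functions are dense, it also shows that
\begin{equation}
D_{c'}=D_{c'}\wedge E_{i,1}+\sum_{c_i\geq2}D_{(c',c_i)}.
\end{equation}
Summing over $c'$ and $i$, we get $1-\Pi=\sum_i\Pi_i$, where
$\Pi_i:=\sum_{c'}D_{c'}\wedge E_{i,1}$ is a projection dominated by $E_{i,1}$.
This proves (i). Finally, $U_bD_cU_b^{-1}=D_{b+c}$ by (\ref{eq:cov}).
Multiplication by $u$ preserves $\cH$ and commutes with $E_{j,n}$ for
$n\geq b_j+1$, hence with $D_{b+c}$. This proves (iii).
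\end{proof}

\section{Proof of Theorem~\ref{main}}
By Theorem~\ref{criterion}, our task is to prove flatness. Let $0<a<1$. We
call an isotropic probability measure $m$ \emph{$(R,a)$-admissible} if it is
supported in $\{|\kappa|\le R\}$ and there is $\nu\in\IN^r$ such that
\begin{equation}
\nu\geq\max\{L,aR\}\one,\qquad m(S_\nu)\geq a,\qquad
m(S_{\nu+e_i})\geq a\quad(1\le i\le r).
\end{equation}

\begin{thm}\label{flat}
Assume that $d\geq5$. For every $a$, there is $c_0>0$ with the following
property. If $m$ is $(R,a)$-admissible and $\mu$ is a probability measure
with $\mu\le(1+c_0R^{-d})m$, then $Q(t)=O(t^r)$.
\end{thm}

Until the end of the proof of this theorem, we fix such $m$ and $\mu$ and put
$\ve:=c_0R^{-d}$. The letters $c,C$ denote positive constants that depend
only on $d$, $q$, and $a$ (except that $c$ also serves as the index of $D_c$).
The constant $c_0$ will be chosen small in terms of them.

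We first condition the isotropic walk to move toward the flag fixed by $B$.
Every vertex is of the form $y=na_bo$ with $n\in N$ and a unique
$b=\beta(y)\in\IZ^r$. We use two standard facts (\cite{macdonald}). First, the
average of $\delta\circ\beta$ over each sphere is $1$. Second, the Satake
transform $b\mapsto\delta(b)^{1/2}m(\beta^{-1}(b))$ is invariant under
permutations of the diagonal entries of $a_b$. Write $m(y,y')$ and $\mu(y,y')$
for the transition probabilities on $G/K$. By the first fact,
\begin{equation}
m(y,y')\,\delta(\beta(y')-\beta(y))
\end{equation}
is a $B$-invariant Markov kernel. Let $\IQ$ be the law of the chain
$(y_j)_{j\geq0}$ with this kernel and $y_0=o$. From now on, expectations refer
to $\IQ$. The increments of $\beta(y_j)$ are independent and identically
distributed. The relative position of $y_{j-1}$ and $y_j$ in $K\backslash G/K$
equals $b$ with probability $m(S_b)$.

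Write $y\preceq y'$ if $(y,y')=(go,ga_bo)$ for some $g\in B$ and $b\in\IN^r$.
Since $B(\cO)$ fixes $a_bo$, any $g\in B$ with $go=y$ may be used here. So
$\preceq$ is a $B$-invariant partial order. Put
\begin{equation}
\tau:=\min\{j:\beta(y_j)\geq L\one\mbox{ and }y_i\preceq y_j\mbox{ for all }i\le j\}.
\end{equation}
A path $(y_0,\ldots,y_\tau)$ stopped at this time is called a \emph{block}. It
ends at $a_\lambda o$ for some $\lambda\geq L\one$. Let $p_\lambda$ be the
probability of this endpoint.

\begin{lem}\label{tail}
One has $|\beta(y_\tau)|\le R\tau$ and $p_\nu,p_{\nu+e_i}\geq c$. There is
$s>0$, depending only on $d$, $q$, and $a$, such that $\IE{e^{6s\tau}}\le2$.
\end{lem}
\begin{proof}
Call a step \emph{straight} if $y_j\preceq y_{j+1}$. By (\ref{eq:sphere}), the
straight step with increment $\nu$ has probability
$\delta(\nu)m(S_\nu)/|S_\nu|\geq c$, and it forms a block by itself. The same
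holds for $\nu+e_i$.

Put $N_b:=a_bN(\cO)a_b^{-1}$. This group fixes $a_bo$ and increases with $b$.
Suppose that $g=na_b$ satisfies $\|g\|\|g^{-1}\|\le q^R$. Then the entries of
$n$ and the ratios of the diagonal entries of $g$ have absolute value at
most $q^R$. Hence
\begin{equation}\label{eq:step}
|b_i|\le R,\qquad\Bigl|\sum_ib_i\Bigr|\le R,\qquad n\in N_{R\one}.
\end{equation}
This proves $|\beta(y_\tau)|\le R\tau$. It also allows us to write
$y_j=n_ja_{\beta(y_j)}o$, where $n_j^{-1}n_{j+1}\in N_{\beta(y_j)+R\one}$ for
every step and $n_{j+1}=n_j$ for straight steps.

Let $\varphi$ be the law of an increment of $\beta$. The transposition of the
diagonal entries $i$ and $i+1$ changes the sign of $b_i$ and, by the symmetry
of the Satake transform, multiplies $\varphi(b)$ by $q^{-b_i}$. Therefore
\begin{equation}
\sum_bb_i\varphi(b)=\sum_{b:\,b_i>0}b_i(1-q^{-b_i})\varphi(b)
\geq\tfrac12\nu_i\varphi(\nu)\geq cR.
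\end{equation}
Together with (\ref{eq:step}), this yields constants $\vartheta,c_1>0$ such
that $\sum_be^{-\vartheta b_i/R}\varphi(b)\le1-c_1$ for all $i$. Put
\begin{equation}
\xi_j:=\max_{j'\le j}\beta(y_{j'})-\beta(y_j)\in\IN^r\quad\mbox{and}\quad
\Phi_j:=\sum_ie^{\vartheta\xi_{j,i}/R},
\end{equation}
where the maximum is coordinatewise. Given the path up to time $j$, the mean
of $\Phi_{j+1}$ is at most $(1-c_1)\Phi_j+r$. This is at most
$(1-c_1/2)\Phi_j$ unless $\Phi_j\le2r/c_1$, in which case we call $j$
\emph{good}. Thus, starting from any time $j$, the probability of waiting
more than $n$ steps for a good time is at most $(1-c_1/2)^n\Phi_j$.

At a good time $j$, one has $\xi_j\le AR\one$ for a constant $A$. Let
$l:=\lceil(A+1)/a\rceil$. With probability at least $c$, the next $l$ steps
are straight with increment $\nu$. In that case
$\beta(y_{j+l})\geq\beta(y_i)+R\one$ for all $i\le j$. Hence
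\begin{equation}
y_{j+l}=n_ia_{\beta(y_{j+l})}o\succeq y_i\quad\mbox{for all }i\le j+l.
\end{equation}
Since $R\geq L$, we then have $\tau\le j+l$. Whether or not this trial
succeeds, $\Phi_{j+l}\le C$. So $\tau$ is bounded by the total duration of a
geometric number of trials and waiting periods, each with a uniform
exponential tail. This gives $\IQ(\tau>n)\le Ce^{-cn}$, and the lemma follows.
\end{proof}

We now bring in $\mu$, and assume $\ve\le s$. For a path
$\omega=(y_0,\ldots,y_t)$ starting at $o$, define a function on $\Omega$ by
\begin{equation}
W_\omega(\Gamma g):=\delta(\beta(y_t))\prod_{j=1}^t\mu(gy_{j-1},gy_j).
\end{equation}
Only the paths with $\IQ(\omega)>0$ contribute. For those, one has
\begin{equation}\label{eq:w}
W_\omega=\IQ(\omega)\prod_{j=1}^tw_j,\quad\mbox{where}\quad
w_j(\Gamma g):=\frac{\mu(gy_{j-1},gy_j)}{m(y_{j-1},y_j)}\in[0,e^s].
\end{equation}
If $\omega$ ends at $a_bo$, we can append to it the translate $a_b\omega'$ of
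another path. The resulting path has weight $W_\omega\cdot U_bW_{\omega'}$.
We define three sums of the weights $W_\omega$:
\begin{itemize}
\item $Z_t$ is the sum over the paths of length $t$;
\item $\phi_\lambda$ is the sum over the blocks ending at $a_\lambda o$;
\item $u_b$ is the sum over the concatenations of blocks ending at $a_bo$,
with $u_0=1$.
\end{itemize}

\begin{lem}\label{weights}
The following hold.
\begin{enumerate}
\item[(i)] The functions $\phi_b$ and $u_b$ are $J_b$-invariant.
\item[(ii)] $\int u_b\le C(1+|b|)$.
\item[(iii)] $Q(t)\le C(1+Rt)^r\sum_b\|u_b\|^2$.
\item[(iv)] $\sum_\lambda e^{s|\lambda|/R}\|\phi_\lambda-p_\lambda\|\le C\ve^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Any pair $y\preceq y'\preceq o$ has the form $(ga_{-b'}o,ga_{-b''}o)$ with
$g\in B(\cO)$ and $b'\geq b''\geq0$. The group $N^-(\fp)$ fixes $a_{-b'}o$ and
$a_{-b''}o$, and $I=B(\cO)N^-(\fp)$. Hence $I$ preserves the set
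$\{y:y\preceq o\}$, as well as the restrictions of $\beta$ and $\preceq$ to it.
Conjugating by $a_b$, we see that $J_b$ does the same for
$\{y:y\preceq a_bo\}$. It also fixes $o$ and $a_bo$. So $J_b$ permutes the
paths that occur in $\phi_b$, and those that occur in $u_b$. For such a path
and $k\in J_b$, one has $W_\omega(xk)=W_{k\omega}(x)$.

(ii) For $k\in K$, one has
\begin{equation}\label{eq:z}
Z_t(\Gamma k)=\sum_\gamma\mu^t(\gamma)\,\delta(\beta(k^{-1}\gamma o)).
\end{equation}
When $k$ is Haar distributed, $k^{-1}\gamma o$ is uniform on the sphere
$S_{\kappa(\gamma)}$. Thus $\int Z_t=1$, and the paths of length at most $n$
contribute at most $n+1$ to $\int u_b$. A path in $u_b$ consists of at most
$|b|$ blocks. By (\ref{eq:w}) and Lemma~\ref{tail}, the longer paths
contribute at most $e^{-sn}\sum_{j\le|b|}2^j$. Take $n=\lceil|b|/s\rceil$.

(iii) We square (\ref{eq:z}) and keep only the diagonal terms. The event
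$k^{-1}\gamma o=a_{\kappa(\gamma)}o$ has probability $1/|S_{\kappa(\gamma)}|$,
so (\ref{eq:sphere}) gives $Q(t)\le C\|Z_t\|^2$. A path of length $t$ is a
concatenation of blocks ending at some $a_bo$ with $|b|\le Rt$, followed by an
unfinished block. The supremum norms of the weights of all unfinished blocks
sum to at most $\sum_je^{sj}\IQ(\tau>j)\le C$. Hence
$Z_t\le C\sum_{|b|\le Rt}u_b$, and the Cauchy--Schwarz inequality applies.

(iv) The number $\|w_j-1\|^2$ is the average of $(\mu/m-1)^2$ over the sphere
given by the relative position of $y_{j-1}$ and $y_j$. So its mean over the
paths is
\begin{equation}
\IE{\|w_j-1\|^2}=\sum_{\gamma\in\supp m}\frac{\mu(\gamma)^2}{m(\gamma)}-1\le\ve.
\end{equation}
By telescoping, $\|\prod_{j\le\tau}w_j-1\|\le e^{s\tau}\sum_{j\le\tau}\|w_j-1\|$.
The sum in (iv) is therefore at most
\begin{equation}
\sum_{j\geq1}\IE{e^{2s\tau}1_{\{\tau\geq j\}}\|w_j-1\|}
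\le\ve^{1/2}\sum_{j\geq1}\IE{e^{4s\tau}1_{\{\tau\geq j\}}}^{1/2},
\end{equation}
and the last series is bounded by Lemma~\ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
By Lemma~\ref{weights}(iii), it is enough to prove $\sum_b\|u_b\|^2<\infty$.
We use formal power series $f=\sum_{b\in\IN^r}z^bf_b$ in $z=(z_1,\ldots,z_r)$
with coefficients in $\cH$, and put
\begin{equation}
\|f\|_*:=\sum_be^{s|b|/R}\|f_b\|.
\end{equation}
Operators on $\cH$ act coefficientwise. Put $p:=\sum_\lambda p_\lambda z^\lambda$
and $u:=\sum_bz^bu_b$, and define
\begin{equation}
Tf:=\sum_\lambda z^\lambda\phi_\lambda\cdot U_\lambda f\quad\mbox{and}\quad
T_0f:=\sum_\lambda z^\lambda p_\lambda U_\lambda f.
\end{equation}
By the definition of $u_b$, one has the formal identity
\begin{equation}\label{eq:res}
(1-T)^{-1}f=\sum_bz^bu_b\cdot U_bf.
\end{equation}
Lemma~\ref{tail} gives $\|p\|_*\le2$, and so $\|T_0f\|_*\le2\|f\|_*$.
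Lemmas~\ref{mixing}(i) and~\ref{weights} give
\begin{equation}
\|(T-T_0)f\|_*\le\eta\|f\|_*,\quad\mbox{where}\quad
\eta:=C\ve^{1/2}=Cc_0^{1/2}R^{-d/2}.
\end{equation}
We may assume $\eta\le1/4$.

\emph{Step 1: a renewal equation.}
Let $\Theta f:=f-\Pi f-\int f$. Since $\Pi1=0$, this is an orthogonal
projection whose range consists of functions of mean zero. Suppose that all
coefficients of $f$ have mean zero. Lemmas~\ref{mixing}(ii) and~\ref{proj}(i)
give $\|\Theta T_0f\|_*\le\frac14\|f\|_*$, whence
$\|\Theta Tf\|_*\le\frac12\|f\|_*$. Also $\Theta T_01=0$, so
$\|\Theta T1\|_*\le\eta$. Define
\begin{equation}
\chi:=\sum_{n\geq0}(\Theta T)^n1,\qquad k:=\int T\chi,\qquad\psi:=\Pi T\chi.
\end{equation}
Then $\|\chi-1\|_*\le2\eta$ and $\|T\chi-p\|_*\le\eta+3\cdot2\eta$.
Consequently,
\begin{equation}\label{eq:small}
\|k-p\|_*\le7\eta\quad\mbox{and}\quad\|\psi\|_*\le7\eta.
\end{equation}
Since $\Theta T\chi=\chi-1$, one has $(1-T)\chi=1-k-\psi$. The series $k$ has
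scalar coefficients, so (\ref{eq:res}) yields
\begin{equation}\label{eq:renewal}
(1-k)u=\chi+\sum_bz^bu_b\cdot U_b\psi.
\end{equation}
By Lemma~\ref{proj}(iii), the coefficients of the last sum lie in $\ran\Pi$,
and thus have mean zero. Put $g_b:=\int u_b$ and $g:=\sum_bg_bz^b$.
Integrating (\ref{eq:renewal}), we obtain $(1-k)g=1$. In particular, $k$ has
real coefficients.

\emph{Step 2: the means.} We claim that
\begin{equation}\label{eq:green}
\sum_bg_b^2\le CR.
\end{equation}
Let $2^{-1/R}\le\varrho<1$. By Lemma~\ref{weights}(ii), the series $g$
converges in the open unit polydisc, and $g(\varrho\one)\geq1$. Therefore
\begin{equation}\label{eq:exact}
k(\varrho\one)=1-1/g(\varrho\one)<1.
\end{equation}
Take $z_j=\varrho e^{\mathrm{i}\theta_j}$ with $\theta\in[-\pi,\pi]^r$, and let
$|\theta|$ be the Euclidean norm. Lemma~\ref{tail} shows that the terms
$\lambda=\nu,\nu+e_1,\ldots,\nu+e_r$ contribute at least $c|\theta|^2$ to
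$\sum_\lambda p_\lambda\varrho^{|\lambda|}(1-\cos\ip{\lambda,\theta})$. So
(\ref{eq:exact}) and (\ref{eq:small}) give
\begin{equation}
\mathrm{Re}(1-k(z))\geq\sum_bk_b\varrho^{|b|}(1-\cos\ip{b,\theta})
\geq(c-C\eta R^2)|\theta|^2.
\end{equation}
Since $\eta R^2\le Cc_0^{1/2}$, we get $|1-k(z)|\geq c|\theta|^2$ for $c_0$
small. In the same way, the vector $\ell:=\sum_bk_b\varrho^{|b|}b$ has length
at least $cR$, and
\begin{equation}
|\ip{\ell,\theta}|\le|\mathrm{Im}\,k(z)|+CR^2|\theta|^2\le CR^2|1-k(z)|.
\end{equation}
Let $\theta_0$ be the coordinate of $\theta$ along $\ell$, and let $\theta'$ be
its orthogonal component. We have shown that
$|1-k(z)|\geq c(|\theta_0|/R+|\theta'|^2)$. We apply Parseval's identity to
$g=1/(1-k)$ and integrate first in $\theta_0$, to obtain
\begin{equation}\label{eq:transient}
\sum_bg_b^2\varrho^{2|b|}
\le CR\int_{|\theta'|\le\pi\sqrt r}\frac{d\theta'}{|\theta'|^2}.
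\end{equation}
The integral is over a space of dimension $r-1\geq3$, so it is finite. Letting
$\varrho\to1$ proves (\ref{eq:green}).

\emph{Step 3: the fluctuations.}
The map $f\mapsto\phi_\lambda\cdot U_\lambda f$ sends $K(n)$-invariant
functions to $K(n+|\lambda|)$-invariant ones. By induction and
Lemma~\ref{proj}(ii), each coefficient $\psi_{b'}$ is $K(|b'|+1)$-invariant,
and at most $|b'|^r$ of its components $D_c\psi_{b'}$ are nonzero. Hence
\begin{equation}\label{eq:hannan}
\sum_{b',c}\|D_c\psi_{b'}\|\le\sum_{b'}|b'|^{r/2}\|\psi_{b'}\|\le CR^{r/2}\eta.
\end{equation}
This plays the role of Hannan's condition for stationary sequences
(\cite{hannan}). Put
\begin{equation}
M_n:=\Bigl(\sum_{|b|\le n}\|u_b\|^2\Bigr)^{1/2}\quad\mbox{and}\quad
\Psi_n:=\chi+\sum_{|b|\le n}z^bu_b\cdot U_b\psi.
\end{equation}
The number $M_n$ is finite, because each $u_b$ is integrable and locally
constant. For fixed $b'$ and $c$, the functions $u_b\cdot U_bD_c\psi_{b'}$ are
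mutually orthogonal as $b$ varies, by Lemma~\ref{proj}(iii). Their norms are
at most $C_0\|u_b\|\|D_c\psi_{b'}\|$, by Lemma~\ref{mixing}(i). So
(\ref{eq:hannan}) gives
\begin{equation}
\|\Psi_n(z)\|\le2+CR^{r/2}\eta M_n\quad\mbox{whenever}\quad|z_1|=\cdots=|z_r|=1.
\end{equation}
By (\ref{eq:renewal}), the series $u$ and $g\Psi_n$ agree in degrees at
most $n$. Parseval's identity and (\ref{eq:green}) now imply
\begin{equation}
M_n\le CR^{1/2}\bigl(2+CR^{r/2}\eta M_n\bigr)\le CR^{1/2}+Cc_0^{1/2}M_n.
\end{equation}
For $c_0$ small, this bounds $M_n$ independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the hypotheses of Theorem~\ref{criterion}.

(a) The $1$-skeleton of the building is connected and every edge lies in a
triangle. So some power $m^n$ gives positive mass to $S_{L\one}$ and to all
$S_{L\one+e_i}$. Choose $R$ with $E^n\subset\{|\kappa|\le R\}$, and let $m'$ be
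the uniform measure on the latter set. For a suitable $a>0$, the isotropic
measures $(m^n+\ve'm')/(1+\ve')$, $0<\ve'\le1$, are all $(R,a)$-admissible.
Take $\ve':=\min\{1,c_0R^{-d}\}$. If $\mu$ is supported in $E$ and close enough
to $m$, then $\mu^n\le m^n+\ve'm'$. By Theorem~\ref{flat}, $\mu^n$ is flat, and
hence so is $\mu$. We may also assume $\Sigma\subset\supp\mu$. The triangles
give $\Sigma\subset\Sigma^{-1}\Sigma$, which verifies the generation hypothesis.

(b) By (\ref{eq:sphere}), one has $|\cB_R|\le C\delta(R\one)$. So the uniform
measure $m$ on $\cB_R$ is $(rR,a)$-admissible for all large $R$, with
$\nu=(R-1)\one$ and $a$ independent of $R$. The uniform measure on $S$ is at
most $(1-cR^{-d})^{-1}m$. By Theorem~\ref{flat}, it is flat if $c$ is small.

Let $\gamma'\in\Sigma$. Passing to a neighboring vertex changes each exponent
of the elementary divisors by $0$ or $1$, up to a common shift. Hence it
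changes each coordinate of $\kappa$ by at most $1$, and
$\cB_{R-1}\gamma'\subset\cB_R$. For large $R$, one has
$|\cB_{R-1}|\geq a|\cB_R|>2|\cB_R\setminus S|$. So there is $\gamma\in\cB_{R-1}$
such that $\gamma$ and $\gamma\gamma'$ both lie in $S$. Thus
$\Sigma\subset S^{-1}S$.
\end{proof}

\begin{remark}
For the measures in Theorem~\ref{main}, the inequalities (\ref{eq:lower}) and
(\ref{eq:upper}) describe the whole transition, up to errors of order
$\log\log|Y|$, in terms of the law of $\log v(X^t)$ on $\Gamma$. In
particular, the central limit theorem for the Cartan projection (\cite{bq})
bounds the cutoff window by $O(\sqrt{\log|Y|})$.

The hypothesis $d\geq5$ is needed for the integral in (\ref{eq:transient}),
which diverges when $d\le4$. The closeness of $\mu$ to an isotropic measure
corresponds to the high temperature assumption of \cite{is,bolthausen}. Our
argument says nothing about $d\le4$ or about arbitrary generating sets. The
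analogy with polymers suggests that flatness can fail in those cases, in
which event Peres's conjecture would require a different approach there.
\end{remark}

\end{document}
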